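\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Bz}{\mathbb B}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\oT}{\overline T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\dist}{\operatorname{dist}}
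\newcommand{\St}{\operatorname{St}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Primitive ideals of reduced group C*-algebras]{Primitive ideals of reduced group C*-algebras and groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brix, Bruce, Li and Scarparo showed that the maximal ideals of a reduced group C*-algebra are induced from amenable subgroups. We extend this to all primitive ideals for every countable group acting on a locally finite tree with amenable stabilizers: each primitive ideal is induced from the stabilizer of a vertex, an edge, an end or a line. We also show that there is no such extension to arbitrary groups.

The theorem covers Le Boudec's non-C*-simple groups with trivial amenable radical. For one of them, we exhibit a primitive ideal which is not induced from the boundary and which is not the kernel of any irreducible representation induced from an amenable subgroup.
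\end{abstract}

\maketitle

\section{Introduction}

Boundary theory gives good control over the top of the ideal lattice of the reduced C*-algebra of a discrete group $G$. Kalantar and Kennedy \cite{KK17} proved that $C^*_r(G)$ is simple exactly when $G$ acts freely on its Furstenberg boundary $\partial_FG$. Building on \cite{BKKO17} and \cite{CN24}, Brix, Bruce, Li and Scarparo proved that, for any $x\in\partial_FG$, all maximal ideals of $C^*_r(G)$ are induced from the amenable group $G_x$ (\cite[Theorem B]{BBLS}).

They also showed, using wreath products, that a primitive ideal need not be induced from any $G_x$ (\cite[Section 3]{BBLS}). The ideal in their example is, however, induced from another amenable subgroup. This suggests the following form of the Effros--Hahn problem: \emph{is every primitive ideal of $C^*_r(G)$ induced from some amenable subgroup?} Our main result answers this for groups acting on locally finite trees.

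\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:all}]\label{thm:A}
Let $G$ be a countable group acting on a locally finite tree with amenable vertex stabilizers. Let $\mathcal F$ be the family of stabilizers of vertices, edges, ends and lines, all of which are amenable. Then,
\begin{enumerate}[\upshape(1)]
\item every primitive ideal of $C^*_r(G)$ is induced from a primitive ideal of $C^*(H)$ for some $H\in\mathcal F$;
\item every ideal $J$ of $C^*_r(G)$ satisfies $J=\bigcap_{H\in\mathcal F}\Ind_H(\Coind_H(J))$.
\end{enumerate}
\end{thm}

The action need not be faithful, minimal or proper. The theorem applies to all amalgams and HNN extensions of countable amenable groups over finite-index subgroups. It also applies to all extensions of a finitely generated free group by a countable amenable normal subgroup, such as the wreath products of \cite{BBLS} over $\mathbb F_2$.

Most importantly, it applies to the groups of Le Boudec \cite{LB17} acting on regular trees of finite degree. These are not C*-simple, although their amenable radical is trivial. Simple quotients of reduced C*-algebras of this kind are studied in \cite{Kaw17,KS22,BBLS}. We know of no earlier result which reaches all their primitive ideals.

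The Effros--Hahn theorem for amenable groupoids \cite{IW09} describes the primitive ideals of a crossed product which contains $C^*_r(G)$. The difficulty is to show that every ideal of the subalgebra is the restriction of an ideal of the crossed product. The next result shows that this cannot be done by finding a system of imprimitivity for a suitable irreducible representation.

\begin{thm}[Theorem \ref{thm:st}]
One of Le Boudec's groups $G$ has a primitive ideal $J\subseteq C^*_r(G)$ which is not induced from the stabilizer of an end, of a line, or of a point of $\partial_FG$. Moreover, no irreducible representation with kernel $J$ is induced from an amenable subgroup.
\end{thm}

To prove Theorem \ref{thm:A}, we start with an irreducible representation $\pi$ and orient the edges of the tree, as far as possible, by central projections of the von Neumann algebras of the edge groups. If the unoriented part does not branch, then $\pi$ itself has a system of imprimitivity. If it branches, we dilate $\pi$ to a covariant representation in which $\ker\pi$ vanishes at infinity. We then remove, step by step, the part of the dilation on which $\ker\pi$ acts nontrivially, and show that what remains at each step is again induced.

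Some hypothesis on $G$ is necessary.

\begin{thm}[Proposition \ref{prop:ghost}]
If $\Gamma$ is a countable non-exact group, then $C^*_r(\Zz\wr\Gamma)$ has a primitive ideal which is not induced from any amenable subgroup.
\end{thm}

We have not been able to decide the question for all exact groups, nor to remove local finiteness from Theorem \ref{thm:A}.

\section{Induction from stabilizers on a tree}

Ideals are closed and two-sided. For $H\le G$, let $P_H\colon C^*_r(G)\to C^*_r(H)$ be the canonical conditional expectation. As in \cite[Section 2]{BBLS}, put
\[
\Ind_H(I):=\{b:P_H(xby)\in I\text{ for all }x,y\in C^*_r(G)\},\qquad \Coind_H(J):=\overline{P_H(J)}.
\]
Then $\Ind_H(\ker\sigma)=\ker\Ind_H^G\sigma$, and
\begin{equation}\label{eq:galois}
J\subseteq\Ind_H(I)\iff\Coind_H(J)\subseteq I.
\end{equation}

Until Remark \ref{rem:needed}, $G$ is a countable group acting with amenable vertex stabilizers on a locally finite tree $T$ with at least one edge. We pass to the barycentric subdivision. Then the original edge stabilizers are vertex stabilizers, and $\dist(v,gv)$ is even for all $g\in G$ and all $v$ in the vertex set $V$. Fix $o\in V$. For $g\in G$, let $\Min(g)$ be the fixed subtree of $g$ if $g$ is elliptic, and its axis if $g$ is hyperbolic.

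Let $\oT=V\cup\partial T$ be the end compactification. Edges are oriented, $\bar e$ is the reverse of $e$, and $t(e)$ is its terminal vertex. Deleting $e$ splits $\oT$ into two clopen half-trees. We write $\oT_e$ for the one containing $t(e)$, and $\one_e\in C(\oT)$ for its indicator function. Likewise, $\one_v$ is the indicator function of $v\in V$.

Write $e\le f$ if some geodesic path has first edge $e$ and last edge $f$. In that case $\oT_f\subseteq\oT_e$ and $\bar f\le\bar e$, and we put $G_{ef}:=G_e\cap G_f$. Let $S_n(e)$ be the finite set of edges $f\ge e$ with $\dist(t(e),t(f))=n$.

Let $X$ be the union of $\oT$ and the set of lines of $T$, a line being an unordered pair of distinct ends. We view $X$ as a closed subset of the symmetric square of $\oT$, with $\oT$ as the diagonal. We use two known facts.
\begin{enumerate}[(F1)]
\item The action on $\oT$ is amenable (\cite[Section 5.2]{BO08}). That is, given a finite set $F_0\subseteq G$ and $\eta>0$, there are a finite set $F_1\subseteq G$ and a continuous map $x\mapsto m^x\in\operatorname{Prob}(F_1)$ with $\|m^{gx}-gm^x\|_1\le\eta$ for all $g\in F_0$ and $x\in\oT$. By averaging over pairs, the action on $X$ is amenable as well. So all $G_x$, $x\in X$, are amenable, and full and reduced crossed products coincide for both actions.
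\item For an amenable action of a countable group on a compact metrizable space $X$, every primitive ideal of $C(X)\rtimes G$ is the kernel of a representation induced from an irreducible representation $\sigma$ of some $G_x$ (\cite{IW09}). The restriction of this representation to $G$ is $\Ind_{G_x}^G\sigma$.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Let $\pi$ be an irreducible representation of $C^*_r(G)$ with kernel $J$. Suppose that there are representations $\Pi_k$ of $C(X)\rtimes G$, whose restrictions to $G$ contain $\pi$, such that $\|\Pi_k(b)\|\to0$ for all $b\in J$. Then $J=\Ind_{G_x}(I)$ for some $x\in X$ and some primitive ideal $I$ of $C^*(G_x)$.
\end{lemma}
\begin{proof}
The ideal $\{a:\|\Pi_k(a)\|\to0\}$ meets $C^*_r(G)$ in $J$. By Zorn's lemma, there is an ideal $K$ of $C(X)\rtimes G$ which is maximal subject to $K\cap C^*_r(G)=J$. As $J$ is prime, so is $K$. By separability $K$ is primitive, and (F2) applies.
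\end{proof}

\begin{definition}
A \emph{vertex representation} is a unitary representation $\Pi$ of $G$ on a Hilbert space $\cK=\bigoplus_{y\in V}\cK_y$ such that $\Pi(g)\cK_y=\cK_{gy}$ for all $g$ and $y$.
\end{definition}

A vertex representation extends to $C(\oT)\rtimes G$, and hence to $C(X)\rtimes G$, with $\one_y$ acting as the projection onto $\cK_y$. The next lemma is a version of the operator norm localization argument (see \cite{Sak14}).

\begin{lemma}\label{lem:local}
Given a positive $b\in C^*_r(G)$ and $\eps>0$, there is $C>0$ such that
\[
\inn{\Pi(P_H(b))\xi}{\xi}\le\eps+C\sum_{y\in V}\inn{\Pi(P_{H\cap G_y}(b))\one_y\xi}{\one_y\xi}
\]
for every vertex representation $\Pi$, every $H\le G$ and every unit vector $\xi$.
\end{lemma}
\begin{proof}
Take $b_0\in\mathbb CG$ with $\|b-b_0\|\le\eps/3$. Apply (F1) to the support $F_0$ of $b_0$, with $\eta\|b_0\|_1\le\eps/3$. For $u,y\in V$, put
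\[
w_u(y):=m^y(\{s\in G:su=y\})^{1/2}.
\]
Then $\sum_uw_u^2=1$, and each $w_u$ is supported on at most $C:=|F_1|$ vertices. Moreover, $1-\eta\le\sum_uw_u(gy)w_u(y)\le1$ for $g\in F_0$.

Hence the unital completely positive map $\Phi(c):=\sum_uw_ucw_u$ satisfies $\|\Phi(\Pi(g))-\Pi(g)\|\le\eta$ for $g\in F_0$. It follows that $\|\Phi(c)-c\|\le\eps$ for $c:=\Pi(P_H(b))$. Since $c\ge0$, the Cauchy--Schwarz inequality gives
\[
\inn{cw_u\xi}{w_u\xi}\le C\sum_yw_u(y)^2\inn{c\one_y\xi}{\one_y\xi}.
\]
Sum over $u$, and use $\one_yc\one_y=\Pi(P_{H\cap G_y}(b))\one_y$.
\end{proof}

\section{Irreducible representations and half-trees}

Throughout this section, $\pi\colon C^*_r(G)\to\Bz(\cH)$ is an irreducible representation with kernel $J$. Equivariance refers to conjugation by $\pi$.

A \emph{covariant measure} is an equivariant unital positive map $M\colon C(\oT)\to\Bz(\cH)$. One exists: extend $\pi$ to a unital completely positive map on $C(\oT)\rtimes G$ by Arveson's theorem, and restrict. By Stinespring's construction, every covariant measure is the compression to $\cH$ of a representation of $C(\oT)\rtimes G$ whose restriction to $G$ contains $\pi$.

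Setting $M_e:=M(\one_e)$ identifies covariant measures with equivariant families of positive operators such that
\begin{equation}\label{eq:measure}
M_e+M_{\bar e}=1,\qquad\sum_{e\text{ leaving }v}M_e\le1\quad(v\in V).
\end{equation}
Indeed, given such a family, assign to $\{v\}$ the defect in the inequality. This defines a finitely additive measure on the clopen subsets of $\oT$.

If $g\oT_f\cap\oT_f=\emptyset$, then $\lambda_g=\lambda_g\one_{\bar f}+\one_{\bar f}\lambda_g\one_f$ in the crossed product. So the Cauchy--Schwarz inequality gives, for every state $\psi$ on $\Bz(\cH)$,
\begin{equation}\label{eq:cs}
|\psi(\pi(g))|\le2\psi(M_{\bar f})^{1/2}.
\end{equation}

For $e\le f$, let $Z_{ef}$ be the centre of $\pi(G_{ef})''$, and put $Z_e:=Z_{ee}=Z_{\bar e}$. For a projection $p\in\pi(G_{ef})'$, let $c_{ef}(p)\in Z_{ef}$ be its central support. We will repeatedly use two observations. First, $c_{ef}(p)\le c_{dh}(p)$ whenever $d\le e\le f\le h$. Second, a $G_{ef}$-invariant element of $\pi(G_{ef})''$ lies in $Z_{ef}$.

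\subsection*{Orienting the edges}

\begin{definition}
A \emph{nested family} is an equivariant family of projections $U_e\in Z_e$ such that $U_f\le U_e$ whenever $e\le f$. It is \emph{full} if $U_e\vee U_{\bar e}=1$ for all $e$.
\end{definition}

The constant family $1$ is full, and so is the infimum of a chain of full families. We fix a minimal full nested family $R$, and put
\[
Q_e:=1-R_{\bar e},\qquad D_e:=R_eR_{\bar e}.
\]
Then $Q$ is nested, $R_e=Q_e+D_e$, and $Q_e+D_e+Q_{\bar e}=1$. We think of $D_e$ as the part of $\cH$ on which $e$ remains unoriented.

\begin{lemma}\label{lem:truncate}
There is a covariant measure with $M_e\le R_e$ for all $e$.
\end{lemma}
\begin{proof}
Take any covariant measure $M'$. Since $M'_e$ commutes with $Z_e$, the operators $M_e:=Q_e+D_eM'_e$ are positive. They satisfy $M_e\le R_e$ and $M_e+M_{\bar e}=1$.

If $e\ne f$ leave $v$, then $\bar e\le f$, so $Q_eR_f=0$. Thus, among the edges leaving $v$, the $Q_e$ are mutually orthogonal and orthogonal to all the $D_f$. As $\sum_fD_fM'_f\le\sum_fM'_f\le1$, we obtain \eqref{eq:measure}.
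\end{proof}

\begin{lemma}\label{lem:minimal}
If $U$ is a nested family and $U_eD_e\ne0$ for some $e$, then $U\ge R$.
\end{lemma}
\begin{proof}
Replacing each $U_e$ by $U_eR_e$, we may assume $U\le R$. If $U_fU_{\bar f}=0$ for all $f$, then $R_f(1-U_{\bar f})$ is a full nested family strictly smaller than $R$, which is impossible. So $w:=U_fU_{\bar f}\ne0$ for some $f$.

Let $e$ be any edge. Every translate of $f$ has an orientation which is $\ge e$ or $\ge\bar e$. So every conjugate of $w$ lies under $U_e\vee U_{\bar e}$. By irreducibility, these conjugates have supremum $1$. Hence $U$ is full, and $U=R$.
\end{proof}

For $f\le h$, put $C_{fh}:=c_{fh}(D_f)c_{fh}(D_h)$. A \emph{target} is an equivariant family of projections $p_{fh}\in\pi(G_{fh})'$, indexed by the pairs $f\le h$ and not all zero, such that $p_{fh}\le C_{fh}$.

\begin{lemma}\label{lem:reach}
For every target and all $d\le e$, we have
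\[
c_{de}(R_e)\le\bigvee_{e\le f\le h}c_{dh}(p_{fh}).
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $U_{de}$. It lies in $Z_{de}$, and $U_{ee}\le U_{de}\le U_{dd}$. So $(U_{ee})_e$ is a nested family. If $p_{fh}\ne0$, then $c_{fh}(p_{fh})D_f\ne0$, and hence $U_{ff}D_f\ne0$. By Lemma \ref{lem:minimal}, $R_e\le U_{ee}\le U_{de}$.
\end{proof}

We say that $\pi$ \emph{branches} if, for some $e$ and some $n\ge1$, the projections $c_{ef}(D_f)D_e$, $f\in S_n(e)$, are not mutually orthogonal.

\begin{proposition}\label{prop:nobranch}
If $\pi$ does not branch, then it extends to a representation of $C(X)\rtimes G$ on $\cH$.
\end{proposition}
\begin{proof}
Let $e\le f$. The representations $\rho$ and $\rho'$ of $G_{ef}$ on $C_{ef}D_e\cH$ and $C_{ef}D_f\cH$ are quasi-equivalent. By hypothesis, the translates of $C_{ef}D_e\cH$ indexed by $G_e/G_{ef}$ are mutually orthogonal. So $\Ind_{G_{ef}}^{G_e}\rho$ is contained in $D_e\cH$.

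As $[G_e:G_{ef}]<\infty$, summation is a bounded intertwiner from $\Ind_{G_{ef}}^{G_e}\rho'$ to $\cH$. Its range lies in $D_e\cH$, because $D_e\in Z_e$. Therefore $C_{ef}D_f\le D_e$. On the other hand, $(1-C_{ef})D_f$ is orthogonal to $D_e$. So $D_e$ and $D_f$ commute. Since $Q_f\le Q_e$ and $R_f\le R_e$, it follows that all the projections $Q_e,Q_{\bar e},Q_f,Q_{\bar f}$ commute. Hence the $R_e$ generate a commutative C*-algebra.

Let $\omega$ be a character of this algebra, and call $e$ neutral if $\omega(D_e)=1$. As $R$ is nested, the neutral edges form a connected set. No three of them meet at a vertex, because the projections $D_eD_f$, $f\in S_1(e)$, are mutually orthogonal. So they form a line, a ray, a segment or the empty set. In the last case, the edges with $\omega(R_e)=1$ form an orientation with at most one edge leaving each vertex, so they point to a unique vertex or end.

Assign to $\omega$, respectively, the line, the end of the ray, the midpoint of the segment, or that vertex or end. If the midpoint lies inside an edge, take the endpoint at even distance from $o$. This is an equivariant Borel map into $X$. The image of the spectral measure gives the required representation.
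\end{proof}

\subsection*{The branching case}

For the rest of the section, assume that $\pi$ branches, and fix a covariant measure $M$. There are $n\ge1$ and $0<\theta<1$ such that the projections
\[
q_e:=D_e\,\chi_{[1/\theta,\infty)}\Big(\sum_{f\in S_n(e)}c_{ef}(D_f)\Big)\in Z_e
\]
are not all zero. We regard $q$ as a target, with $p_{ff}=q_f$ and $p_{fh}=0$ for $f\ne h$. For $d\le e$, we have
\begin{equation}\label{eq:branch}
\sum_{f\in S_n(e)}c_{df}(D_f)\ge\theta^{-1}c_{de}(q_e),
\end{equation}
because the left-hand side belongs to $Z_{de}$ and dominates $\theta^{-1}q_e$.

\begin{lemma}\label{lem:leak}
For every $m>0$, the projections $p_{fh}:=\chi_{[0,m]}(M_{\bar f})C_{fh}$ form a target.
\end{lemma}
\begin{proof}
Let $\delta\ge0$ be the largest number such that $M_e\ge\delta C_{de}$ for all $d\le e$. Since $C_{de}=C_{\bar e\bar d}$, it suffices to show that $\delta=0$.

Suppose otherwise, and take $\delta'$ with $\delta<\delta'<\delta/\theta$. There are $d\le e$ with $p:=\chi_{[0,\delta']}(M_e)C_{de}\ne0$. We have $p\le c_{de}(R_e)$. So Lemma \ref{lem:reach}, applied to $q$, gives $e'\ge e$ with $p':=p\,c_{de'}(q_{e'})\ne0$. This is a projection, since $p\in\pi(G_{de})'$ and $c_{de'}(q_{e'})\in\pi(G_{de})''$.

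For $f\in S_n(e')$, we have $p'\le c_{de}(D_d)\le c_{df}(D_d)$. Hence, by \eqref{eq:branch},
\[
\delta'p'\ge p'M_ep'\ge\sum_{f\in S_n(e')}p'M_fp'\ge\delta\sum_{f\in S_n(e')}p'c_{df}(D_f)p'\ge\frac\delta\theta\,p',
\]
a contradiction.
\end{proof}

Call $e$ \emph{outward} if $o\notin\oT_e$, and put $|e|:=\dist(o,t(e))$. The next result is the main estimate of the paper.

\begin{proposition}\label{prop:decay}
For every positive $b\in J$, we have $\|\pi(P_{G_e}(b))R_e\|\to0$ as $|e|\to\infty$ along outward edges.
\end{proposition}
\begin{proof}
Given $\eps>0$, take $C$ from Lemma \ref{lem:local}. Choose $a\in\mathbb CG$ with $\|a-b\|\le\eps/(2C)$, and let $F$ be its support. Let $e$ be an outward edge with $|e|>\dist(o,\Min(g))$ for all $g\in F$, and let $\xi\in R_e\cH$ be a unit vector. We will show that $\inn{\pi(P_{G_e}(b))\xi}{\xi}\le2\eps$.

For $f\ge e$, put $F_f:=\{g\in F:\Min(g)\cap\oT_f\ne\emptyset\}$. These sets decrease as $f$ increases. If $g\in F_f$, then $\Min(g)$ contains the path from $e$ to $f$. If $g\in F\setminus F_f$, then $g\oT_f\cap\oT_f=\emptyset$.

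\smallskip\noindent\emph{Step 1: stopping rules.}
A \emph{rule} is a $G_e$-equivariant family $(N_f)_{f\ge e}$ of positive operators with $N_f\le c_{ef}(R_f)$ and $\sum_fN_f=R_e$ strongly. Note that $N_f\in\pi(G_{ef})'$. One rule is given by $N_e=R_e$ and $N_f=0$ for $f\neq e$. Put
\[
\alpha_g(N):=\sum_{f:\,g\in F_f}\inn{N_f\xi}{\xi},\qquad\alpha(N):=\sum_{g\in F}\alpha_g(N).
\]
Given $\eta>0$, fix a rule $N$ such that $\alpha(N)$ is within $\eta$ of the infimum over all rules.

Any target $p$ produces a new rule from $N$, as follows. For $e\le f\le h$, let
\[
r_{fh}:=\bigvee_{f\le f'\le h}c_{eh}(p_{f'h})\le c_{eh}(R_h).
\]
Put $\kappa_{fh}:=2^{-j}/|S_j(f)|$ for $h\in S_j(f)$. The element $W_f:=\sum_h\kappa_{fh}r_{fh}$ lies in $Z_{ef}$, and its support dominates $c_{ef}(R_f)$ by Lemma \ref{lem:reach}. Hence the operators
\[
L_{fh}:=\kappa_{fh}r_{fh}W_f^{-1}c_{ef}(R_f)\in\pi(G_{ef})''
\]
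satisfy $0\le L_{fh}\le r_{fh}$ and $\sum_hL_{fh}=c_{ef}(R_f)$. They commute with $N_f$ and with $\pi(G_{eh})$. So $N'_h:=\sum_fN_fL_{fh}$ is a rule, which we call the \emph{continuation} of $N$ to $p$.

The numbers $\mu(f,h):=\inn{N_fL_{fh}\xi}{\xi}$ form a probability distribution, and
\begin{equation}\label{eq:drop}
\alpha_g(N)-\alpha_g(N')=\mu(\{(f,h):g\in F_f\setminus F_h\})\ge0.
\end{equation}

\smallskip\noindent\emph{Step 2: if $g\in F$ is hyperbolic, then $\alpha_g(N)\le\eta/(1-\theta)$.}
Let $N'$ be the continuation of $N$ to $q$, so that $N'_h\le c_{eh}(q_h)$. For $h\ge e$ and $k\in S_n(h)$, put
\[
N''_k:=N'_h\,c_{ek}(D_k)\Big(\sum_{k'\in S_n(h)}c_{ek'}(D_{k'})\Big)^{-1}c_{eh}(q_h),
\]
and put $N''_k:=0$ for the remaining edges. The sum in brackets lies in $Z_{eh}$, so the four factors commute. We have $\sum_{k\in S_n(h)}N''_k=N'_h$. Thus $N''$ is a rule, and $\alpha_s(N'')\le\alpha_s(N')\le\alpha_s(N)$ for all $s\in F$.

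By \eqref{eq:branch}, $N''_k\le\theta N'_h$. At most one edge of $S_n(h)$ lies on the axis of $g$, so $\alpha_g(N'')\le\theta\alpha_g(N)$. The choice of $N$ now gives $(1-\theta)\alpha_g(N)\le\eta$.

\smallskip\noindent\emph{Step 3: the diagonal terms.}
Given $m>0$, let $N'$ now be the continuation of $N$ to the target of Lemma \ref{lem:leak}. Call a pair $(f,h)$ good if $F_f=F_h$ and this set contains no hyperbolic element. By \eqref{eq:drop}, the choice of $N$ and Step 2, the other pairs have total $\mu$-mass at most $\eta':=\eta+|F|\eta/(1-\theta)$.

Let $(f,h)$ be good, with $\mu(f,h)>0$. The normal state
\[
x\mapsto\mu(f,h)^{-1}\inn{xN_fL_{fh}\xi}{\xi}
\]
on $\pi(G_{eh})''$ is supported on $r_{fh}$. For $f\le f'\le h$, compression by $p_{f'h}$ is a faithful normal representation of $\pi(G_{eh})''c_{eh}(p_{f'h})$. So this state extends to a state $\psi$ on $\Bz(\cH)$ which is a convex combination of normal states, each supported on some $p_{f'h}$. Since $M_{\bar f}\le M_{\bar f'}$, we have $\psi(M_{\bar f})\le m$.

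As the pair is good, $a-P_{G_{eh}}(a)$ is supported on $F\setminus F_f$. By \eqref{eq:cs} and $\pi(b)=0$,
\[
\psi(\pi(P_{G_{eh}}(b)))\le2\|a-b\|+2\sqrt m\,\|a\|_1.
\]
Summing over all pairs, we obtain
\begin{equation}\label{eq:diag}
\sum_{h\ge e}\inn{\pi(P_{G_{eh}}(b))N'_h\xi}{\xi}\le\frac\eps C+2\sqrt m\,\|a\|_1+\eta'\|b\|.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
The map $\zeta\mapsto\sum_h(N'_h)^{1/2}\zeta\otimes\delta_{t(h)}$ is a $G_e$-equivariant isometry from $R_e\cH$ into the vertex representation $\cH\otimes\ell^2(V)$. Apply Lemma \ref{lem:local} to the image of $\xi$, with $H=G_e$. Since $G_e\cap G_{t(h)}=G_{eh}$, inequality \eqref{eq:diag} gives
\[
\inn{\pi(P_{G_e}(b))\xi}{\xi}\le2\eps+C\big(2\sqrt m\,\|a\|_1+\eta'\|b\|\big).
\]
Let $m$ and $\eta$ tend to $0$.
\end{proof}

\section{Primitive ideals}

We need two more lemmas. In both, $\Pi=\Ind_{G_v}^G\sigma$, where $v\in V$ and $\sigma$ is irreducible. We view it as a vertex representation on $\cK=\bigoplus_{y\in Gv}\cK_y$. Let $\cK_n(u)$ be the space of vectors supported in the ball of radius $n$ about $u$; it is zero for $n<0$. The pointwise stabilizer of this ball has finite index in the stabilizer of each of its vertices. Hence $\cK_n(u)$ is a finite direct sum of irreducible representations of $G_u$.

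The first lemma is a Hilbert space analogue of the theorem that submodules of standard modules over a coproduct of rings are standard, due to Bergman \cite{Ber74}.

\begin{lemma}\label{lem:sub}
Let $\cL\subseteq\cK$ be a closed invariant subspace in which the finitely supported vectors are dense. Then the representation of $G$ on $\cL$ is unitarily equivalent to a vertex representation.
\end{lemma}
\begin{proof}
Whenever $\dist(u,v)\equiv n\pmod2$, put $\cL_n(u):=\cL\cap\cK_n(u)$. Let $\cL_n$ be the closed span of these spaces over all such $u$. The $\cL_n$ increase, and their union is dense in $\cL$. Clearly $\cL_0$ is a vertex representation. So it suffices to treat $\cL_n\ominus\cL_{n-1}$ for $n\ge1$.

Let $Y(u)$ be the orthogonal complement in $\cL_n(u)$ of the spaces $\cL_{n-1}(u')$, where $u'$ runs over the neighbours of $u$. Then $\bigoplus_uY(u)$ is a vertex representation. The summation map
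\[
\bigoplus_uY(u)\to\cL_n/\cL_{n-1}
\]
is bounded, since all points of $Gv$ lie in the same finite number of balls of radius $n$. It is equivariant and has dense range. By polar decomposition, it remains to show that it is injective.

Suppose that $\sum_w\eta_w\in\cL_{n-1}$, where $(\eta_w)\in\bigoplus_wY(w)$, and fix one of the indices $u$. Let $\Sigma$ be the projection onto $\cL^\perp$. The space $\mathcal X:=\Sigma\cK_{n-2}(u)$ is closed, being the image of a finite sum of irreducible representations under an intertwiner.

Let $e$ be an edge leaving $u$. Let $\zeta$ belong either to some $\cL_{n-1}(w)$, or to some $\cL_n(w)$ with $w\ne u$. By parity, $\dist(u,w)\ge1$ in the first case and $\dist(u,w)\ge2$ in the second. The geodesics from $w$ to the side of $e$ not containing $w$ pass through $u$. So one of $\one_e\zeta$ and $\one_{\bar e}\zeta$ lies in $\cK_{n-2}(u)$. As $\Sigma\one_e\zeta=-\Sigma\one_{\bar e}\zeta$, we get $\Sigma\one_e\zeta\in\mathcal X$. Now $\eta_u$ is in the closed span of such vectors $\zeta$, so $\Sigma\one_e\eta_u\in\mathcal X$.

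For each $e$ leaving $u$, choose $\zeta_e\in\cK_{n-2}(u)$ with $\Sigma\zeta_e=\Sigma\one_e\eta_u$. Then $\one_e\eta_u-\zeta_e\in\cL_{n-1}(t(e))$. The remainder
\[
\eta_u-\sum_e(\one_e\eta_u-\zeta_e)=\one_u\eta_u+\sum_e\zeta_e
\]
lies in $\cL_{n-2}(u)$; for $n=1$, this holds because $\cK_u=0$ by parity. Therefore $\eta_u\in\sum_{u'}\cL_{n-1}(u')$, and $\eta_u=0$.
\end{proof}

Let $\one_{>r}$ be the projection onto $\cK\ominus\cK_r(v)$.

\begin{lemma}\label{lem:remove}
Let $J$ be an ideal of $C^*_r(G)$ such that $\|\one_{>r}\Pi(b)\|\to0$ as $r\to\infty$, for all $b\in J$. Then there are vertex representations $\Pi_k$, each containing the representation of $G$ on $\{\xi\in\cK:\Pi(J)\xi=0\}$, such that $\|\Pi_k(b)\|\to0$ for all $b\in J$.
\end{lemma}
\begin{proof}
Let $\cN:=\Pi(G)'$, and let $z$ be the projection onto the closed span of $\Pi(J)\cK$. It is central in $\cN$. By Schur's lemma, $\cE:=\operatorname{Hom}_{G_v}(\cK_v,\cK)$ is a Hilbert space. It is the direct sum of finite-dimensional spaces, one for each sphere about $v$. Let $\iota\in\cE$ be the inclusion. By local finiteness, each finitely supported element of $\cE$ extends equivariantly to a bounded operator on $\cK$. So $\cN\iota$ is dense in $\cE$.

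Fix a unit vector $\xi\in\cK_v$. For a contraction $x\in\cN z$ and $b\in J$, we have
\[
\|\one_{>r}x\iota\|=\|\one_{>r}xz\xi\|\le\|z\xi-\Pi(b)\xi\|+\|\one_{>r}\Pi(b)\|.
\]
The first term on the right can be made arbitrarily small by the choice of $b$. It follows that $x\mapsto x\iota$ maps the unit ball of $\cN z$ to a relatively compact subset of $\cE$. This map is injective, so no nonzero direct summand of $\cN z$ contains a unitary whose powers tend weakly to $0$. Thus $\cN z$ has no diffuse summand and no summand of type $\mathrm I_\infty$, and it is a product of matrix algebras. Choose central projections $z_k\uparrow z$ with $\cN z_k$ finite-dimensional.

The closed subspace $(1-z_k)\cE$ has finite codimension in $\cE$, so its finitely supported elements are dense in it. The translates of the range of $(1-z_k)\iota$ span a dense subspace of $(1-z_k)\cK$. So Lemma \ref{lem:sub} applies to $(1-z_k)\cK$, and gives a vertex representation $\Pi_k$ containing $(1-z)\cK$.

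Finally, $\|(z-z_k)\one_y\|=\|(z-z_k)\iota\|\to0$ for every $y\in Gv$. Hence, for $b\in J$ and every $r$,
\[
\limsup_k\|\Pi_k(b)\|=\limsup_k\|(z-z_k)\Pi(b)\|\le\|\one_{>r}\Pi(b)\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every primitive ideal $J$ of $C^*_r(G)$, there are $x\in X$ and a primitive ideal $I$ of $C^*(G_x)$ such that $J=\Ind_{G_x}(I)$.
\end{theorem}
\begin{proof}
Let $\pi$ be an irreducible representation on $\cH$ with kernel $J$. We verify the hypothesis of Lemma \ref{lem:reduce}. By Proposition \ref{prop:nobranch}, we may assume that $\pi$ branches.

Fix a unit vector $\xi_0\in\cH$. Consider the states $\varphi$ on $C(\oT)\rtimes G$ which extend the pure state $\inn{\pi(\cdot)\xi_0}{\xi_0}$ and satisfy $\varphi(a^*\one_ea)=0$ whenever $a\in C^*_r(G)$ and $R_e\pi(a)\xi_0=0$. They form a closed face, which is nonempty by Lemma \ref{lem:truncate}. A pure state in this face gives an irreducible representation $\Pi$ of $C(\oT)\rtimes G$ on a space $\cK\supseteq\cH$, with $C(\oT)\cH$ total in $\cK$. By Kadison's transitivity theorem, the compression $M$ of $C(\oT)$ to $\cH$ satisfies $M_e\le R_e$.

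Let $b\in J$ be positive. For outward $e$, put
\[
\eps_e:=\|P_{G_{t(e)}}(b)-P_{G_e}(b)\|+\|\pi(P_{G_e}(b))R_e\|.
\]
A given $g\in G$ belongs to $G_{t(e)}\setminus G_e$ for at most one outward edge $e$. Together with Proposition \ref{prop:decay}, this shows that $\eps_e\to0$ as $|e|\to\infty$.

If $p$ is $\one_e$ or $\one_{t(e)}$, then $M(p)\le R_e$. Moreover, $\inn{\Pi(c)p\xi}{p\xi}=\inn{\pi(c)M(p)\xi}{\xi}$ for $c\in C^*(G_e)$ and $\xi\in\cH$. Hence
\begin{equation}\label{eq:small}
\inn{\Pi(P_{G_{t(e)}}(b))\zeta}{\zeta}\le\eps_e\|\zeta\|^2\qquad\text{for }\zeta\in\one_e\cH\cup\one_{t(e)}\cH.
\end{equation}
By irreducibility, $c_0(V)$ acts on $\cK$ either as zero or nondegenerately.

\smallskip\noindent\emph{Case 1: $c_0(V)$ acts as zero.}
Define isometries $U_j\colon\cK\to\cK\otimes\ell^2(V)$ by
\[
U_j\zeta:=j^{-1/2}\sum_{e\text{ outward},\ j\le|e|<2j}\one_e\zeta\otimes\delta_{t(e)}.
\]
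The rays from $o$ and from $go$ to any end merge within $\dist(o,go)$ steps. So the $U_j$ asymptotically intertwine, in norm, $\Pi$ and the vertex representation $\cK\otimes\ell^2(V)$.

Let $\zeta=\sum_i\phi_i\xi_i$ be a unit vector, where the sum is finite, $\xi_i\in\cH$, and the $\phi_i\in C(\oT)$ are locally constant. Then $\one_e\zeta\in\one_e\cH$ for outward $e$ with $|e|$ large. Apply Lemma \ref{lem:local} to $U_j\zeta$ with $H=G$, use \eqref{eq:small}, and let $j\to\infty$. This gives $\inn{\Pi(b)\zeta}{\zeta}\le\eps$ for every $\eps>0$. So $\Pi(J)=0$, and we take $\Pi_k=\Pi$.

\smallskip\noindent\emph{Case 2: $c_0(V)$ acts nondegenerately.}
Then $\Pi$ is a vertex representation. By irreducibility, it has the form $\Ind_{G_v}^G\sigma$ with $\sigma$ irreducible. The space $\one_y\cH$ is dense in $\cK_y$. So \eqref{eq:small} and Lemma \ref{lem:local} give $\|\one_{>r}\Pi(b)\one_{>r}\|\to0$ for positive $b\in J$. Hence $\|\one_{>r}\Pi(b)\|\to0$ for all $b\in J$, and Lemma \ref{lem:remove} provides the $\Pi_k$.
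\end{proof}

\begin{corollary}\label{cor:all}
Every ideal $J$ of $C^*_r(G)$ equals $\bigcap_{x\in X}\Ind_{G_x}(\Coind_{G_x}(J))$.
\end{corollary}
\begin{proof}
By \eqref{eq:galois}, the intersection contains $J$, and it is contained in every ideal of the form $\Ind_{G_x}(I)$ which contains $J$. By Theorem \ref{thm:main}, these include all primitive ideals containing $J$.
\end{proof}

\begin{remark}\label{rem:needed}
The kernel of a one-dimensional representation is not induced from a proper subgroup. So the Baumslag--Solitar group $BS(1,2)$ shows that ends are needed in Theorem \ref{thm:main}, and the infinite dihedral group shows that lines are needed.
\end{remark}

\subsection*{Non-exact groups}

A countable group $\Gamma$ is exact if and only if it has property A (\cite[Chapter 5]{BO08}). An element of $\ell^\infty(\Gamma)\rtimes_r\Gamma$ is a \emph{ghost} if all its Fourier coefficients lie in $c_0(\Gamma)$. By Roe and Willett \cite[Theorem 1.3]{RW14}, if $\Gamma$ does not have property A, then the ideal of ghosts strictly contains the ideal $c_0(\Gamma)\rtimes_r\Gamma$ of compact operators. Finitely generated non-exact groups exist; see \cite{Osa20}.

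\begin{proposition}\label{prop:ghost}
Let $\Gamma$ be a countable non-exact group and $G:=\Zz\wr\Gamma$. Then some primitive ideal of $C^*_r(G)$ is not induced from any amenable subgroup.
\end{proposition}
\begin{proof}
Put $N:=\bigoplus_\Gamma\Zz$, and let $a$ be a noncompact ghost. It lies in the C*-algebra generated by $\Gamma$ and a sequence of projections $p_j\in\ell^\infty(\Gamma)$. These projections belong to the C*-algebra of the unitary $w:=\exp(i\sum_j3^{-j}p_j)$. Sending the generator of the copy of $\Zz$ at the identity to $w$ defines an equivariant $*$-homomorphism $\phi\colon C^*(N)\to\ell^\infty(\Gamma)$. The resulting map
\[
C^*_r(G)=C^*(N)\rtimes_r\Gamma\to\ell^\infty(\Gamma)\rtimes_r\Gamma
\]
has $a$ in its range. Let $J_0\subsetneq J_1$ be the preimages of the compact operators and of the ghosts. Choose a primitive ideal $J$ containing $J_0$ but not $J_1$.

Suppose that $J=\Ind_H(I)$ with $H$ amenable. By induction in stages, we may assume that $H=N\rtimes\Lambda$ with $\Lambda\le\Gamma$ amenable. If $b\in J_1$, then all Fourier coefficients of $P_H(b)\in C^*(N)\rtimes\Lambda$ lie in $\phi^{-1}(c_0(\Gamma))\subseteq J_0$. Since $\Lambda$ is amenable, $P_H(b)$ is the norm limit of its Fej\'er sums, so $P_H(b)\in J_0$. Thus $P_H(J_1)\subseteq J\cap C^*(H)\subseteq I$. By \eqref{eq:galois}, $J_1\subseteq J$, a contradiction.
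\end{proof}

\section{Application: a group of Le Boudec}

Let $T$ be the $3$-regular tree, not subdivided, and choose a cyclic order on the edges at each vertex. Let $G$ be the group of automorphisms which respect these orders at all but finitely many vertices. This is one of the groups of \cite{LB17}. It is countable and its vertex stabilizers are locally finite, so Theorem \ref{thm:A} applies to it. For every half-tree $B$, there is an involution $t_B\in G$ which exchanges the two half-trees issuing from the root of $B$ and fixes everything else.

Let $E$ be the set of unoriented edges. Let $\St$ be the representation of $G$ on the functions in $\ell^2(E)$ which sum to zero around every vertex. This is the restriction to $G$ of a classical special, or Steinberg, representation (see \cite{FTN91}). It is a representation of $C^*_r(G)$, because edge stabilizers are amenable.

Fix $e\in E$ with endpoints $v_1,v_2$. The group $K:=G_{v_1}\cap G_{v_2}$ is transitive on the edges at a given distance on a given side of $e$. So the $K$-fixed vectors of $\St$ are the multiples of $\xi(f):=(-1/2)^{\dist(e,f)}$, where distance is measured between midpoints. In particular, the projection of $\delta_e$ onto any nonzero closed invariant subspace of $\St$ is a nonzero multiple of $\xi$. Hence $\St$ is irreducible, and $\inn{\xi}{\St(g)\xi}$ is a nonzero multiple of $\xi(ge)$.

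\begin{theorem}\label{thm:st}
The primitive ideal $J:=\ker\St$ has the following properties:
\begin{enumerate}[\upshape(1)]
\item it is not induced from the stabilizer of an end, of a line, or of a point of $\partial_FG$;
\item it is induced from the stabilizer of a vertex or an edge;
\item no irreducible representation with kernel $J$ is induced from an amenable subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B_i\ni v_i$ be the two half-trees determined by $e$. Put $t_i:=t_{B_i}$, and let $r_i\in G$ be a rotation of order three about $v_i$. In $\mathbb CG$, set
\[
b_i:=1+r_i+t_ir_i,\qquad a:=\sum_{i=1}^2\big((1-t_i)^*(1-t_i)+b_i^*b_i\big).
\]
The vector $b_i\delta_e$ is orthogonal to the space of $\St$, and $t_i\in K$. So $\St(a)\xi=0$.

\smallskip\noindent\emph{Claim.} Let $\Pi$ be a representation of $C(\oT)\rtimes G$. Suppose that, for $i=1,2$, the element $t_i$ acts trivially on the range of $1-\one_{B_i}$, and $G_{v_i}$ acts trivially on the range of $\one_{v_i}$. Then $\Pi(a)$ is invertible.

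Otherwise, there are unit vectors $\eta_n$ with $\Pi(a)\eta_n\to0$. Write $B_1=\{v_1\}\sqcup B'\sqcup B''$, where $r_1B'=B_2$ and $t_1B'=B''$. Then
\[
\one_{v_1}\Pi(b_1)=3\cdot\one_{v_1},\qquad\one_{B_2}\Pi(b_1)=\one_{B_2}+2\Pi(r_1)\one_{B'}.
\]
So $\one_{v_1}\eta_n\to0$, and both $\|\one_{B'}\eta_n\|$ and $\|\one_{B''}\eta_n\|$ equal $\frac12\|\one_{B_2}\eta_n\|+o(1)$. Hence $\|\one_{B_1}\eta_n\|^2=\frac12\|\one_{B_2}\eta_n\|^2+o(1)$. Adding the symmetric relation gives $1=\frac12+o(1)$. This proves the claim.

\smallskip
(1). If $B$ and $B^*$ are disjoint half-trees, then no edge is moved by both $t_B$ and $t_{B^*}$. So $(1-t_B)(1-t_{B^*})\in J$. Suppose that $J$ is the kernel of $\Pi=\Ind_{G_x}^G\sigma$, acting on $\bigoplus_{y\in Gx}\cK_y$.

If $x$ is a line, choose $B$ and $B^*$ containing one end of $x$ each. The lines $x$, $t_Bx$, $t_{B^*}x$ and $t_Bt_{B^*}x$ are distinct. So $(1-t_B)(1-t_{B^*})$ does not vanish on $\cK_x$, a contradiction.

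If $x$ is an end, let $y\in Gx\cap B_2$ and $\eta\in\cK_y$. The $\cK_y$-component of $\Pi((1-t_1)(1-t_2))\eta=0$ is $\Pi(1-t_1)\eta$. By this and the symmetric statement, $\Pi$ satisfies the hypotheses of the claim, with $\one_{v_i}=0$. So $a$ is invertible modulo $J$, which contradicts $\St(a)\xi=0$.

Finally, $\partial T$ is a $G$-boundary, so the stabilizer of a point of $\partial_FG$ fixes an end. This case therefore follows by induction in stages.

(2) follows from (1) and Theorem \ref{thm:A}.

(3). By the claim, $a$ is invertible on $\ell^2(V)$. Following Julg and Valette \cite{JV84}, map each edge to its endpoint farther from $v_1$. This gives a Fredholm operator $\ell^2(E)\to\ell^2(V)$ which intertwines the actions of $G$ modulo operators of finite rank. So $\St(a)$ is a positive Fredholm operator with nonzero kernel, and $\St(C^*_r(G))$ contains a nonzero compact operator. Consequently, $\St$ is the only irreducible representation with kernel $J$.

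Suppose that $\St$ is induced from an amenable subgroup. That subgroup stabilizes a vertex, an edge, an end or a line. By (1), $\St$ is then a vertex representation for the barycentric subdivision. The projections onto the spheres about the midpoint of $e$ commute with $K$, so $\xi$ is supported on a single sphere. Then $\inn{\xi}{\St(g)\xi}=0$ whenever $ge$ is far from $e$. This is impossible, since $\xi(ge)\ne0$.
\end{proof}

\end{document}
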